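# A short proof of the Langlands classification of the principal series of a split p-adic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Aubert, Baum, Plymen and Solleveld on the principal series of split $p$-adic groups with arbitrary centre. One elementary descent lemma derives all the bijections from the classical theorems of Springer and Kazhdan–Lusztig, without 2-cocycles. One statement about Jacquet modules then gives the cuspidal support, the temperedness criterion and the canonicity of the Langlands parameter. Canonicity comes in an explicit form: we describe the parameter in terms of the exponents of the representation.

## 1. The theorem

Let $F$ be a non-archimedean local field with integers $\mathfrak o$, uniformizer $\varpi$, and residue field of order $q$ and characteristic $p$. Let $\mathcal G$ be a split connected reductive group over $F$, with a split maximal torus $\mathcal T$ in a fixed Borel subgroup. Let $G\supset B\supset T$ be the complex dual data and $W$ the Weyl group.

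We identify smooth characters of $\mathcal T$ with smooth homomorphisms $\xi:F^\times\to T$, and write $i(\xi)$ for normalized parabolic induction. An *exponent* of an irreducible representation $\pi$ is a $\xi$ with $\pi\hookrightarrow i(\xi)$. Equivalently, it is a character occurring in the normalized Jacquet module of $\pi$.

Fix an inertial class $\mathfrak s=[\mathcal T,\chi]_{\mathcal G}$ and put
$$c=\chi|_{\mathfrak o^\times},\qquad H=Z_G(c),\qquad B_H=B\cap H^\circ,\qquad \Gamma=\pi_0(H)=N_H(T,B_H)/T .$$
Bernstein's torus $T^{\mathfrak s}=\{\xi:\xi|_{\mathfrak o^\times}=c\}$ is identified with $T$ by $\xi\mapsto\xi(\varpi)$. Bernstein's finite group is $W^{\mathfrak s}=N_H(T)/T=W(H^\circ)\rtimes\Gamma$. The extended quotient $(T^{\mathfrak s}/\!/W^{\mathfrak s})_2$ is the set of $W^{\mathfrak s}$-orbits of pairs $(\xi,\tau)$, where $\xi\in T^{\mathfrak s}$ and $\tau$ is an irreducible representation of the stabilizer $W_\xi$.

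A *parameter* is a homomorphism $\Phi:F^\times\times \mathrm{SL}_2(\mathbb C)\to G$, smooth on the first factor and algebraic on the second, such that $\Phi(F^\times)$ lies in a torus. We attach to it
$$t=\Phi(\varpi,1),\qquad \gamma=\Phi|_{\mathrm{SL}_2},\qquad N=d\gamma\begin{pmatrix}0&1\\0&0\end{pmatrix},$$
$$\lambda(a)=\Phi\big(a,\mathrm{diag}(|a|^{1/2},|a|^{-1/2})\big),\qquad s=\lambda(\varpi).$$
Thus $\mathrm{Ad}(\lambda(a))N=|a|N$. We say that $\Phi$ **admits** $\xi$ if $(\lambda,N)$ is $G$-conjugate to a pair $(\xi,N')$ with $N'\in\operatorname{Lie}B$.

For a connected reductive group $D$, let $\mathrm{Fl}_D$ be its variety of Borel subgroups. Superscripts select the Borel subgroups that contain given elements, with $N$ standing for $\exp N$. Let $T_2\subset B_2\subset\mathrm{SL}_2(\mathbb C)$ be the diagonal and upper triangular subgroups, and put $\mathrm{Fl}_D^\Phi=\mathrm{Fl}_D^{\Phi(F^\times\times B_2)}$. Homology has complex coefficients.

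A *Kazhdan–Lusztig–Reeder (KLR) parameter* for $\mathfrak s$ is a pair $(\Phi,\rho)$, where $\Phi|_{\mathfrak o^\times}=c$ and $\rho$ is an irreducible representation of $\pi_0Z_G(\Phi)$ occurring in $\mathrm H_*(\mathrm{Fl}_G^\Phi)$. Such a $\Phi$ has image in $H^\circ$, and $Z_G(\Phi)=Z_H(\Phi)$.

**Theorem.** *There is a commutative triangle of bijections*
$$\begin{array}{ccc}&(T^{\mathfrak s}/\!/W^{\mathfrak s})_2&\\ \swarrow&&\searrow\\ \mathrm{Irr}(\mathcal G)^{\mathfrak s}&\longrightarrow&\{\text{KLR parameters for }\mathfrak s\}/H .\end{array}$$
*The right arrow, given by (5.1), is natural and extends Kato's affine Springer correspondence. The bottom arrow, given by (5.2), extends the parametrization of Kazhdan–Lusztig and Reeder. If $\pi$ corresponds to $(\Phi,\rho)$, then:*

1. *The cuspidal support of $\pi$ is the point of $T^{\mathfrak s}/W^{\mathfrak s}$ given by the $H$-class of $\Phi(\varpi,\mathrm{diag}(q^{1/2},q^{-1/2}))$.*
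2. *$\pi$ is tempered if and only if $\Phi(F^\times)$ is bounded, that is, if and only if $t$ lies in a compact subgroup.*
3. *$\Phi$ is canonically determined by $\pi$. Among the parameters that admit every exponent of $\pi$, it is the unique one, up to conjugacy, with $\dim Z_G(\lambda,N)$ minimal.*

The residual characteristic enters only through the description of the Hecke algebra of $\mathfrak s$, recalled as (A) below. That description is now known for all $p$.

### Earlier proofs

For groups with connected centre, the classification is due to Kazhdan–Lusztig [KL] when $c=1$ and to Reeder [Re] for general $c$.

The theorem above is [ABPS, Theorem 15.1], where $p$ is restricted and (3) is stated as independence of choices. That proof has the following steps.

- It splits extensions of component groups using the Bala–Carter classification, and compares several families of 2-cocycles (§§4, 9, 13).
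- It uses Reeder's theory of isogenies of Hecke algebras.
- It obtains canonicity by classifying automorphisms of the Hecke algebra and deforming $q$ (§14).
- It obtains temperedness from [KL, Theorem 8.2] and the Plancherel theory of types.

Solleveld [So] later treated all quasi-split groups and all $p$, and normalized $\rho$ by a Whittaker datum. His proof passes through graded Hecke algebras and the theory of [AMS], which rests on the generalized Springer correspondence for disconnected groups.

### What is new

The proof below uses none of these steps. It has two ingredients.

- **Lemma 1** passes from an algebra to a crossed product without splitting any extension. A single application, to a group $C\rtimes H$, handles both the components of $H$ and the fundamental group of $H^\circ$. Reeder's isogeny theorem is therefore reproved along the way.
- **Proposition 6** exhibits one particular exponent of $\pi$. It gives (1), (2) and (3) together. I have not found the characterization in (3) in the literature.

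Lemma 1 is Clifford theory written in terms of endomorphism algebras. Springer theory for disconnected groups is also treated in [BEG, DS], and the action of $C$ comes from [Re]. Proposition 6 combines the leading exponent of the Langlands classification with the parabolic subgroup of [KL, §7]. For results on how far weights determine simple Hecke modules, see [EM, Ma]. For regular characters, $N$ is computed from weights in [LYZZ].

The other results of [ABPS], such as the description of the left arrow by Lusztig's asymptotic algebra, are not needed and are not reproved.

## 2. Results used

All algebras below are finite over finitely generated centres, so their simple modules are finite-dimensional. We consider only finite-dimensional modules. The *head* $\overline E$ of a module $E$ is its largest semisimple quotient.

Let a group $K$ act on an algebra $A$ and on a set $X$. An *equivariant family* is a collection of $A$-modules $(E_x)_{x\in X}$ with a linear action of $K$ on $\bigoplus E_x$ such that $kE_x=E_{kx}$ and $k(am)=k(a)k(m)$. We require each stabilizer $K_x$ to act on $E_x$ through a finite group.

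Suppose a subgroup $K_0$ acts trivially on $A$. For an irreducible representation $\sigma$ of $K_{0,x}$ occurring in $E_x$, put $E_{x,\sigma}=\mathrm{Hom}_{K_{0,x}}(\sigma,E_x)$. We say that the family **classifies $A$ under $K_0$** if every $E_{x,\sigma}$ has a simple head $L_{x,\sigma}$, and $(x,\sigma)\mapsto L_{x,\sigma}$ is a bijection from the $K_0$-orbits of such pairs onto $\mathrm{Irr}A$.

For a connected reductive group $D$ with Borel pair $(B_D,T_D)$, let $\mathcal H(D)$ be the affine Hecke algebra with parameter $q$. It is generated by $\mathcal O(T_D)$ and the generators $\mathsf T_\alpha$ of the finite Hecke algebra. The *weights* of a module are the points of $T_D$ occurring in its restriction to $\mathcal O(T_D)$.

**(A) The Hecke algebra of $\mathfrak s$.** The block of $\mathfrak s$ is equivalent to the module category of $\mathcal H=\mathcal H(H^\circ)\rtimes\Gamma$. The weights of the module attached to $\pi\in\mathrm{Irr}(\mathcal G)^{\mathfrak s}$ are the $\xi(\varpi)$, where $\xi$ runs over the exponents of $\pi$ in $T^{\mathfrak s}$.

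This is Roche's theorem [Ro, Theorems 8.2 and 9.4]. His equivalence takes $i(\xi)$ to the module coinduced from $\xi(\varpi)$, so the statement on weights is Frobenius reciprocity. It is also the starting point of [ABPS], and the only source of their condition on $p$. For arbitrary $p$, (A) is proved in [So, §§1–2], before any Langlands parameter appears. By second adjointness, the functor used there, taken for the opposite Borel subgroup, is the $T^{\mathfrak s}$-part of the Jacquet module.

**(B) The Springer correspondence for connected $D$** [CG, §3.6]. The modules $\mathrm H_{\rm top}(\mathrm{Fl}_D^N)$, for $N$ nilpotent, classify $\mathbb C[W(D)]$ under $D$. The family is equivariant for automorphisms of $D$. We normalize it so that $N=0$ gives the trivial representation. Every irreducible representation of $\pi_0Z_D(N)$ that occurs in $\mathrm H_*(\mathrm{Fl}^N_D)$ occurs in the top degree [Sh, p. 296 and Remark 6.5].

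**(C) The Kazhdan–Lusztig theorem.** Let $D$ be the product of a simply connected semisimple group and a torus. Let $X_D$ be the set of pairs $x=(u,N)$ with $u\in D$ semisimple and $\mathrm{Ad}(u)N=q^{-1}N$. For a Borel subgroup $B'\ni u$, let $u_{B'}$ be the unique element of $T_D$ such that $(u,B')$ is conjugate to $(u_{B'},B_D)$. Convolution makes $E_x=\mathrm H_*(\mathrm{Fl}_D^{u,N})$ an $\mathcal H(D)$-module with the following properties.

- **(C1)** The $E_x$ classify $\mathcal H(D)$ under $D$ [KL, Theorem 7.12].
- **(C2)** The generalized $\mu$-weight space of $E_x$ is the homology of the open and closed subset where $u_{B'}=\mu$ [CG, §§8.1–8.2].
- **(C3)** Every composition factor of $E_{x,\sigma}$ other than its head has the form $L_{(u,N'),\sigma'}$ with $\dim Z_D(u)N'>\dim Z_D(u)N$ [CG, Theorem 8.6.23].
- **(C4)** The family is equivariant for automorphisms of $D$ and for translations by central elements $z$. Here $z$ sends $(u,N)$ to $(zu,N)$, acts as the identity on homology, fixes each $\mathsf T_\alpha$, and sends $f\in\mathcal O(T_D)$ to $f(z^{-1}\,\cdot\,)$.

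Property (C4) is read off from the construction [CG, §§7.6, 8.1]. The generators act through canonically defined equivariant sheaves, and $u$ enters only through its fixed loci and its action on these sheaves. The centre acts trivially on the sheaves defining $\mathsf T_\alpha$. It acts on the line bundle defining a character of $T_D$ by that character.

Sign conventions vary in the literature. They differ by $u\mapsto u^{-1}$ and by two automorphisms of $\mathcal H(D)$, the Iwahori–Matsumoto involution and $-w_0$. Ours is fixed by (C2), and attaches the Steinberg module to regular $N$.

**(D) Odd vanishing** [DLP]. The varieties $\mathrm{Fl}_D^N$ and $\mathrm{Fl}_D^{u,N}$ have no homology in odd degrees.

A few textbook facts are recalled where they are used.

## 3. The descent lemma

**Lemma 1.** *Let $K$ act on $A$ through a finite quotient $\Delta=K/K_0$. Let $(E_x)$ be a $K$-equivariant family that classifies $A$ under $K_0$. Put $E_x^+=(A\rtimes\Delta)\otimes_AE_x$, and let $K$ act by the $A\rtimes\Delta$-linear maps*
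$$k(b\otimes m)=b\bar k^{-1}\otimes km,$$
*where $\bar k$ is the image of $k$ in $\Delta$. Then $(E_x^+)$ classifies $A\rtimes\Delta$ under $K$.*

*Proof.* We have $\overline E_x=\bigoplus_\sigma\sigma\otimes\overline{E_{x,\sigma}}$, and the operators from $K_{0,x}$ span $\bigoplus_\sigma\mathrm{End}(\sigma)\otimes1$. By Schur's lemma, a family therefore classifies $A$ under $K_0$ exactly when the following three conditions hold.

(i) Every simple module occurs in some $\overline E_x$.

(ii) $\mathrm{Hom}_A(\overline E_x,\overline E_y)$ is spanned by the maps $k\in K_0$ with $kx=y$.

(iii) The same irreducible representations of $K_{0,x}$ occur in $E_x$ and in $\overline E_x$.

We check these for $(E_x^+)$ and $K$. Induction and restriction between $A$ and $A\rtimes\Delta$ preserve semisimplicity, by the theorems of Maschke and Clifford. Frobenius reciprocity then shows that the head of $E_x^+$ is $(\overline E_x)^+$, and that (i) persists.

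The group $K_x$ permutes the summands of $E^+_x=\bigoplus_{\delta\in\Delta}\delta\otimes E_x$, each with stabilizer $K_{0,x}$. So $E_x^+$ is a nonzero multiple of $\mathrm{Ind}_{K_{0,x}}^{K_x}E_x$. The same holds with $\overline E_x$ in place of $E_x$, so (iii) persists.

Finally,
$$\mathrm{Hom}_{A\rtimes\Delta}\big((\overline E_x)^+,(\overline E_y)^+\big)=\bigoplus_{\delta\in\Delta}\mathrm{Hom}_A(\overline E_x,\ \delta^{-1}\otimes\overline E_y).$$
If $\bar k=\delta$, then $k$ maps $1\otimes\overline E_{k^{-1}y}$ isomorphically onto $\delta^{-1}\otimes\overline E_y$. By (ii), the summand indexed by $\delta$ is therefore spanned by the maps $kk_0$ with $k_0\in K_0$ and $kk_0x=y$. So (ii) persists. ∎

## 4. Three descriptions of a KLR parameter

**Lemma 2.** *Let $Q$ be a subgroup of a torus of a connected reductive group $D$, and let $M=Z_D(Q)$. The connected components of $\mathrm{Fl}_D^Q$ are $M^\circ$-equivariantly isomorphic to $\mathrm{Fl}_{M^\circ}$, and $M/M^\circ$ permutes them freely.*

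*Proof.* A Borel subgroup $B'\supset Q$ has a maximal torus containing $Q$, and $B'\cap M$ is connected [Bo, 10.6(5)]. So the stabilizer $B'\cap M$ of $B'$ in $M$ is a Borel subgroup of $M^\circ$. Also, $B'$ is $M^\circ$-conjugate to one of the finitely many Borel subgroups containing a fixed maximal torus of $M^\circ$. The $M^\circ$-orbits are thus closed and finite in number, and the claims follow. ∎

**Lemma 3.** *Let a torus $S$ and an algebraic group $Z$ have commuting actions on a projective variety $Y$ with no odd homology. Then $\mathrm H_*(Y)\cong\mathrm H_*(Y^S)$ as ungraded representations of $\pi_0Z$.*

*Proof.* By odd vanishing, $\mathrm H_S^*(Y)$ is free over $\mathrm H^*_S(\mathrm{pt})$, with fibre $\mathrm H^*(Y)$ at the origin. By the localization theorem, its fibre at a general point is $\mathrm H^*(Y^S)$. Its $\pi_0Z$-isotypic summands are projective, so they have constant rank. Now dualize. ∎

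For a parameter with $\Phi|_{\mathfrak o^\times}=c$, put $Z=Z_H(\Phi)$ and $M=Z_H(t)=Z_G(\Phi(F^\times))$. Define
$$\mathcal S_\Phi=\mathbb C[\pi_0M]\otimes\mathrm H_{\rm top}(\mathrm{Fl}^N_{M^\circ}),\qquad \mathcal E_\Phi=\mathbb C[\Gamma]\otimes\mathrm H_*(\mathrm{Fl}^{s,N}_{H^\circ}).$$
The group $Z$ acts diagonally on both, by right translation on the first factor as in Lemma 1.

**Lemma 4.** *(a) The maps $\Phi\mapsto(t,N)$ and $\Phi\mapsto(s,N)$ induce bijections on $H$-classes. Their targets are the pairs $(u,N)$ with $u\in H^\circ$ semisimple, $N\in\operatorname{Lie}H$ nilpotent, and $\mathrm{Ad}(u)N$ equal to $N$ or $q^{-1}N$ respectively. In both cases $Z_H(u,N)$ is the semidirect product of $Z$ with a connected normal subgroup, so it has the same component group as $Z$.*

*(b) The same irreducible representations of $\pi_0Z$ occur in $\mathrm H_*(\mathrm{Fl}_G^\Phi)$, in $\mathcal S_\Phi$ and in $\mathcal E_\Phi$.*

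*Proof.* (a) Let $y=1$ in the first case and $y=\mathrm{diag}(q^{-1/2},q^{1/2})$ in the second. By the Jacobson–Morozov–Kostant theorem, the unipotent radical $R$ of $Z_{H^\circ}(N)$ acts simply transitively on the homomorphisms $\gamma:\mathrm{SL}_2\to H^\circ$ giving $N$.

The parameters over $(u,N)$ correspond to those $\gamma$ with $\mathrm{Int}(u)\circ\gamma=\gamma\circ\mathrm{Int}(y)$, through $t=u\gamma(y)^{-1}$. One such $\gamma$ exists [KL, 2.4]. Its conjugate by $r\in R$ is another exactly when $uru^{-1}=r$. So $Z_R(u)$ acts simply transitively on the parameters over $(u,N)$. This group is unipotent, hence connected, and it is normal in $Z_H(u,N)$. This proves (a).

(b) Write $\approx$ for "has the same irreducible constituents as". Apply Lemma 2 to $Q=\Phi(F^\times)$ and take $\gamma(B_2)$-fixed points. For $D=G$ and for $D=H^\circ$ this gives
$$\mathrm H_*(\mathrm{Fl}_D^\Phi)\approx\mathrm{Ind}_{Z\cap M^\circ}^{Z\cap D}\mathrm H_*(\mathrm{Fl}^\Phi_{M^\circ}).$$
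The torus $\gamma(T_2)$ commutes with $Z$. Its fixed sets in $\mathrm{Fl}^N_{M^\circ}$ and $\mathrm{Fl}_{H^\circ}^{s,N}$ are $\mathrm{Fl}^\Phi_{M^\circ}$ and $\mathrm{Fl}^\Phi_{H^\circ}$. By (D), Lemma 3 and the last sentence of (B),
$$\mathcal S_\Phi\approx\mathrm{Ind}_{Z\cap M^\circ}^Z\mathrm H_*(\mathrm{Fl}^\Phi_{M^\circ}),\qquad \mathcal E_\Phi\approx\mathrm{Ind}_{Z\cap H^\circ}^Z\mathrm H_*(\mathrm{Fl}^\Phi_{H^\circ}).$$
Induction in stages finishes the proof. ∎

## 5. The triangle

### The right arrow

Let $\xi\in T^{\mathfrak s}$ and $M=Z_G(\xi)$. A Borel subgroup of $M^\circ$ containing $T$ gives a decomposition $W_\xi=N_M(T)/T=W(M^\circ)\rtimes\pi_0M$. Apply Lemma 1 to the family (B) for $M^\circ$, with $K=M$ and $K_0=M^\circ$. By Lemma 4, the result is that
$$(\Phi,\rho)\longmapsto\tau=\mathrm{Hom}_Z(\rho,\mathcal S_\Phi)\tag{5.1}$$
is a bijection from the $M$-classes of KLR parameters with $\Phi|_{F^\times}=\xi$ onto $\mathrm{Irr}\,W_\xi$.

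The construction commutes with conjugation of all the data by $N_G(T)$. Conjugation by $N_{M^\circ}(T)$ changes neither the class of $(\Phi,\rho)$ nor that of $\tau$, so (5.1) does not depend on the Borel subgroup. No other choice was made.

Each semisimple element of $H^\circ$ is $H$-conjugate to an element of $T$, unique up to $W^{\mathfrak s}$. So the inverses of the maps (5.1) combine into a natural bijection from $(T^{\mathfrak s}/\!/W^{\mathfrak s})_2$ onto the $H$-classes of KLR parameters.

### The bottom arrow

From now on, $D$ is the product of $Z(H^\circ)^\circ$ and the simply connected cover of the derived group of $H^\circ$. Let $C$ be the finite central kernel of $D\to H^\circ$, and let $(B_D,T_D)$ lie over $(B_H,T)$. Conjugation by $H$ lifts to $D$, and $H^\circ$ fixes $C$ pointwise. Take
$$A=\mathcal H(D),\qquad K=C\rtimes H,\qquad K_0=H^\circ,\qquad\Delta=C\rtimes\Gamma .$$
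Let $C$ act on $X_D$ by translation and $H$ by conjugation. By (C1), (C4) and Lemma 1, the modules $E_x^+$ classify $A\rtimes\Delta$ under $K$.

The group $C$ acts simply transitively on the lifts $u\in D$ of an element $s\in H^\circ$. So the $K$-orbits on $X_D$ are the $H$-classes of pairs $(s,N)$. For the same reason, the projection $K\to H$ identifies the stabilizer of $x=(u,N)$ with $Z_H(s,N)$.

Put $e=|C|^{-1}\sum_{z\in C}z$. Then
$$e(A\rtimes\Delta)e\cong A^C\rtimes\Gamma=\mathcal H .$$
Every character of $C$ extends to a character $\theta\in\mathcal O(T_D)^\times$ of $T_D$. The conjugates $\theta e\theta^{-1}$ therefore include all the primitive idempotents of $\mathbb C[C]$. Hence $e$ generates the unit ideal, and $V\mapsto eV$ is an equivalence from $A\rtimes\Delta$-modules to $\mathcal H$-modules.

This equivalence takes $E_x^+=\mathbb C[\Delta]\otimes E_x$ to $\mathbb C[\Gamma]\otimes E_x=\mathcal E_\Phi$, compatibly with the action of $Z$. By Lemma 4,
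$$(\Phi,\rho)\longmapsto\text{the head of }\mathrm{Hom}_Z(\rho,\mathcal E_\Phi)\tag{5.2}$$
is thus a bijection from the $H$-classes of KLR parameters onto $\mathrm{Irr}\,\mathcal H$. By (A), the latter set is $\mathrm{Irr}(\mathcal G)^{\mathfrak s}$. We write $\pi(\Phi,\rho)$ for the resulting representation.

### The left arrow

We define the left arrow by commutativity, as in [ABPS]. Up to sign conventions, (5.1) and (5.2) are the formulas of [ABPS, Theorems 4.4 and 9.1], so the triangle is theirs. For connected $H$, (5.2) is the parametrization of Kazhdan–Lusztig and Reeder. In that case (5.1) becomes Kato's after induction to $X^*(T)\rtimes W^{\mathfrak s}$, by [Ka, Proposition 6.2].

## 6. Exponents

**Lemma 5.** *Suppose $w\in W$ satisfies $w\alpha>0$ for every root $\alpha>0$ of $G$ with $\alpha\circ\xi$ unramified. Then $i(\xi)\cong i(w\xi)$, and a parameter that admits $\xi$ also admits $w\xi$.*

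*Proof.* Write $w=w's_\alpha$ with $\alpha$ simple and $w\alpha<0$. Then $\alpha\circ\xi$ is ramified, and $w'$ satisfies the hypothesis for $s_\alpha\xi$. By induction on length we may assume $w=s_\alpha$.

The standard intertwining operator $i(\xi)\to i(s_\alpha\xi)$ is computed on $\mathrm{SL}_2(F)$. It is regular and invertible because $\alpha\circ\xi$ is ramified (see [Bu, §4.5]).

If $N'\in\operatorname{Lie}B$ satisfies $\mathrm{Ad}(\xi(a))N'=|a|N'$, then its $\alpha$-component vanishes, again because $\alpha\circ\xi$ is ramified. So a representative of $s_\alpha$ keeps $N'$ in $\operatorname{Lie}B$. ∎

Put $\mathfrak h=\operatorname{Lie}H$ and $\mathfrak v=\{X\in\mathfrak h:\mathrm{Ad}(s)X=q^{-1}X\}$.

**Proposition 6.** *Let $\pi=\pi(\Phi,\rho)$.*

*(a) $\Phi$ admits every exponent of $\pi$.*

*(b) After conjugating $(\Phi,\rho)$ by $H^\circ$, we may assume that $t$ and $\gamma(T_2)$ lie in $T$, that $\lambda$ is an exponent of $\pi$, and that*
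$$|\alpha(t)|\ge1\ \text{ for all roots }\alpha\text{ of }B_H,\qquad \mathfrak v\cap\operatorname{Lie}B\subset\overline{Z_{H^\circ}(s)N}.$$

*Proof.* (a) By (C2), the weights of $\mathcal E_\Phi$ are $\Gamma$-translates of elements $s_{B'}$ with $B'\in\mathrm{Fl}_{H^\circ}^{s,N}$. For each such weight, some element of $H$ carries $B'$ to $B_H$ and $s$ to that weight. So $\Phi$ admits the exponents that lie in $T^{\mathfrak s}$, by (A).

Any exponent has the form $w\xi$ with $\xi\in T^{\mathfrak s}$. Changing $w$ within $wW(H^\circ)$, we may assume it keeps the roots of $B_H$ positive. By Lemma 5, $\xi$ is an exponent too. Hence $\Phi$ admits $\xi$, and so it admits $w\xi$.

(b) Let $x=(u,N)\in X_D$ lift $(s,N)$, and let $V$ be the simple $A\rtimes\Delta$-module such that $eV$ corresponds to $\pi$. Since $V$ is a quotient of $(\overline E_x)^+$, it contains some $L_{x,\sigma}$. If $m\in V$ is an eigenvector of weight $\mu$, then $em\neq0$, because the vectors $zm$ with $z\in C$ have distinct weights. So every weight of $L_{x,\sigma}$ maps to a weight of $eV$. We now find a suitable weight of $L_{x,\sigma}$.

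*Step 1: a parabolic subgroup.* Let $\mathfrak p\subset\mathfrak h$ be the sum of the eigenspaces of $\mathrm{Ad}(t)$ whose eigenvalues have modulus at least $1$. Let $\mathfrak l$ be the sum of those of modulus $1$. These are the Lie algebras of a parabolic subgroup $P\subset H^\circ$ and a Levi factor $L$. The group $L$ contains $Z_{H^\circ}(t)$, and hence contains $t$, $\gamma(\mathrm{SL}_2)$ and $Z\cap H^\circ$.

On a vector of weight $j$ for $\gamma(T_2)$, we have $\mathrm{Ad}(s)=q^{-j/2}\mathrm{Ad}(t)$. So only weights $j\geq2$ occur in $\mathfrak v\cap\mathfrak p$. Since $\mathfrak p$ is an $\mathrm{SL}_2$-module, such vectors lie in $[N,\mathfrak p]$. Taking $\mathrm{Ad}(s)$-eigenspaces gives $\mathfrak v\cap\mathfrak p=[N,\operatorname{Lie}Z_P(s)]$. Thus $Z_P(s)N$ is dense in $\mathfrak v\cap\mathfrak p$, and
$$\mathfrak v\cap\mathfrak p\subset\overline{Z_{H^\circ}(s)N}.\tag{6.1}$$

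*Step 2: a weight of $E_{x,\sigma}$ coming from $P$.* Let $Y=\mathrm{Fl}^{s,N}_{H^\circ}=\bigsqcup_\mu Y_\mu$ be the decomposition in (C2). Put $Z_0=Z\cap K_{0,x}$. As $K_{0,x}$ has finite index in $Z_H(s,N)$, Lemma 4(a) gives $\pi_0Z_0=\pi_0K_{0,x}$. The torus $S=Z(L)^\circ\gamma(T_2)$ commutes with $Z_0\subset L$, and both groups preserve each $Y_\mu$.

Apply Lemma 2 to $Q=Z(L)^\circ$. It shows that $Y^S$ is, $Z_0$-equivariantly, a disjoint union of copies of $\mathrm{Fl}_L^\Phi$. One copy, $Y_P$, consists of the members of $Y^S$ that are contained in $P$.

By Lemma 3, $\sigma$ occurs in $\mathrm H_*(Y^S)$. It therefore occurs in $\mathrm H_*(Y_P)$, and so in $\mathrm H_*(Y_P\cap Y_\mu)$ for some $\mu$. This is a direct summand of $\mathrm H_*(Y_\mu^S)$, which is isomorphic to $\mathrm H_*(Y_\mu)$ by Lemma 3. Hence $\mu$ is a weight of $E_{x,\sigma}$. Fix $B'\in Y_P\cap Y_\mu$.

*Step 3: this weight survives in the head.* Let $L_{(u,N'),\sigma'}$ be a composition factor of $E_{x,\sigma}$ that has the weight $\mu$. By (C2), there is a $B''\in\mathrm{Fl}_D^{u,N'}$ with $u_{B''}=\mu=u_{B'}$. So $B''$ is $Z_D(u)$-conjugate to $B'$, and $N'$ is $Z_D(u)$-conjugate into $\mathfrak v\cap\mathfrak p$. By (6.1), $\dim Z_D(u)N'\le\dim Z_D(u)N$. By (C3), the factor is $L_{x,\sigma}$ itself.

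Thus $s_{B'}$ is a weight of $eV$. Some maximal torus of $B'$ contains $t$ and $S$. Conjugate this torus to $T$ and $B'$ to $B_H$. Then $s$ is a weight of $eV$, so $\lambda$ is an exponent by (A). The remaining claims follow from $B_H\subset P$ and (6.1). ∎

## 7. Proof of (1), (2) and (3)

Take $\Phi$ as in Proposition 6(b).

**(1)** The character $\lambda$ is an exponent of $\pi$, so the cuspidal support is the class of $s$. The image under $\gamma$ of the Weyl element of $\mathrm{SL}_2$ conjugates $s$ to $\Phi(\varpi,\mathrm{diag}(q^{1/2},q^{-1/2}))$.

**(2)** As $c$ has finite image, $\Phi(F^\times)$ is bounded exactly when $t$ lies in a compact subgroup. By Casselman's criterion [Wa, III.2.2], $\pi$ is tempered if and only if
$$|\omega(\xi(\varpi))|\le1\quad\text{for all exponents }\xi\text{ and all dominant }\omega\in X^*(T).\tag{7.1}$$

Suppose $t$ lies in a compact subgroup, and let $\xi$ be an exponent. By Proposition 6(a), we may conjugate $\Phi$ in $G$ so that $\lambda=\xi$ and $N\in\operatorname{Lie}B$. In the irreducible $G$-module of highest weight $\omega$, the highest weight vector lies in $\ker N$, and $s$ acts on it by $\omega(\xi(\varpi))$. On $\ker N$, the weights $j$ of $\gamma(T_2)$ are nonnegative. So the eigenvalues of $s$ there have modulus $q^{-j/2}\le1$, and (7.1) holds.

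Suppose instead that $t$ lies in no compact subgroup, with $\Phi$ as in Proposition 6(b). Then $\nu=\log|t|\in X_*(T)\otimes\mathbb R$ is nonzero and $B_H$-dominant. Let $h$ be the cocharacter $\gamma|_{T_2}$, so that $\log|s|=\nu-\tfrac12(\log q)h$. The trace form of a faithful representation of $G$ is a $W$-invariant inner product on $X_*(T)\otimes\mathbb R$. It satisfies $(\nu,h)=0$, because each eigenspace of $t$ is an $\mathrm{SL}_2$-module.

Let $\eta$ be strictly $B$-dominant. Choose $w\in W$ making $\nu+\varepsilon\eta$ dominant for all small $\varepsilon>0$. Then $w\nu$ is dominant, and $w$ keeps the roots of $B_H$ positive. By Lemma 5, $w\lambda$ is an exponent of $\pi$. The linear form $(w\nu,\cdot\,)$ is a nonnegative combination of dominant characters, and
$$(w\nu,\log|ws|)=(\nu,\nu)>0 .$$
So (7.1) fails, and $\pi$ is not tempered.

**(3)** By Proposition 6(a), $\Phi$ admits every exponent of $\pi$. Let $\Phi'$ be another parameter with this property. It admits $\lambda$, so after conjugation $\lambda'=\lambda$ and
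$$N'\in\mathfrak v\cap\operatorname{Lie}B\subset\overline{Z_{H^\circ}(s)N}.$$
If $N'$ lies in the orbit $Z_{H^\circ}(s)N$, then $\Phi'$ is conjugate to $\Phi$ by Lemma 4(a). Otherwise the orbit of $N'$ has smaller dimension. Since $Z_G(\lambda)=Z_H(s)$, this means $\dim Z_G(\lambda',N')>\dim Z_G(\lambda,N)$.

This characterization refers only to the Jacquet module of $\pi$. In particular, the class of $\Phi$ does not depend on $\chi$, on $\varpi$, or on the equivalence in (A), and hence not on the type used to construct it. ∎
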